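\documentclass[a4paper]{article}
\usepackage[margin=25truemm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\App}{\mathrm{App}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\HQ}{\mathrm{HQ}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\csm}{c_{\mathrm{SM}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{The degree of $\App\times\Bun$ on moduli spaces of logarithmic connections of arbitrary rank}
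\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A general parabolic logarithmic connection of rank two with fixed determinant is determined by its apparent singularities and its underlying parabolic bundle. We compute, in every rank and every genus, how many connections share these two data. The answer is a coefficient of an explicit sum over the solutions of Bethe equations, and in rank three it is a coefficient of a rational function of one variable. It follows that the map $\App\times\Bun$ is generically finite in every rank and is birational only in rank two.
\end{abstract}

\section{Introduction}

Let $C$ be a connected smooth complex projective curve of genus $g$, and let $D=t_1+\cdots+t_n$ be a reduced divisor with $n\geq1$. The moduli space of rank $r$ parabolic logarithmic connections on $(C,D)$ with fixed exponents and determinant carries two natural rational maps. The map $\Bun$ remembers the underlying parabolic bundle. The map $\App$, due to Saito and Szab\'o \cite{SS}, records the apparent singularities of an associated scalar equation. In rank two, $\App\times\Bun$ is birational. This was proved by Loray--Saito \cite{LS} for $g=0$, by Fassarella--Loray \cite{FL} and Fassarella--Loray--Muniz \cite{FLM} for $g=1$, and by Matsumoto \cite{Ma1} in higher genus. Komyo--Loray--Saito--Szab\'o \cite{KLSS} extended it to irregular connections of rank two. In higher rank, the only result known to us is that of Matsumoto \cite{Ma2}: the degree is $3$ when $(r,g,n)=(3,0,3)$. If the bundle is replaced by the parameters dual to the apparent singularities, there is a theory in all ranks (Dubrovin--Mazzocco \cite{DM}, Dimakis--Dinh--Xu \cite{DDX}, Choi--Xu \cite{CX}). In this paper we keep the bundle, and we determine the degree of $\App\times\Bun$ for all $r$, $g$ and $n$.

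We need some notation to state the result. Let $r\geq 2$, $\K=\Omega^1_C(D)$ and $\ell=2g-2+n$, and assume $\ell>0$. Fix an integer $c\geq1$ and a determinant $(L,\nabla_L)$ of degree $d=r(g-1)+c$. Put
\[
\mathcal L=L\otimes\K^{\binom r2},\qquad m=\deg\mathcal L=d+\tbinom r2\ell,\qquad
\varepsilon=(r-1)(m-g)-\tbinom{r+1}3\ell-\tbinom r2(g-1).
\]
Let $P$ be the moduli space of general parabolic bundles $(E,l_*)$ with determinant $L$. Let $M$ be the space of such bundles equipped with a connection $\nabla$ of exponents $\bnu$ and trace $\nabla_L$, and with a line $[s]\in\mathbb PH^0(C,E)\simeq\mathbb P^{c-1}$. The Wronskian of $s$ defines a rational map
\[
\App\times\Bun\colon M\dashrightarrow|\mathcal L|\times P
\]
between varieties of the same dimension. For $c=1$ the line $[s]$ is no extra datum, and this is the map discussed above. We call $\bnu$ \emph{admissible} if $\App$ is defined on the whole of a general fiber of $\Bun$, in the sense that the Wronskian is never identically zero there. This holds outside finitely many hyperplanes. For $r=2$ and $c=1$ it holds under the hypothesis $\sum_i\nu^-_i\neq0$ of \cite{Ma1}.

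Take variables $z_1,\dots,z_{r-1}$, and set
\[
\zeta_j=z_jz_{j+1}\cdots z_{r-1},\qquad\zeta_r=1,\qquad
\Delta=\prod_{i<j}(1-\zeta_i/\zeta_j),\qquad\Sigma=\zeta_1+\cdots+\zeta_r .
\]
Take unknowns $x_{k,i}$ $(1\leq i\leq k\leq r-1)$, and put $x_{r,1}=\dots=x_{r,r}=0$ and $y(w)=w/(1+w)$. The \emph{Bethe equations} are
\begin{equation}\label{bethe}
\beta_{k,i}:=\frac{\prod_{j}y(x_{k,i}-x_{k+1,j})}{\prod_{j}y(x_{k-1,j}-x_{k,i})}\prod_{j\neq i}\frac{y(x_{k,j}-x_{k,i})}{y(x_{k,i}-x_{k,j})}=z_k .
\end{equation}
We consider the solutions near $0$ in which $x_{k,1},\dots,x_{k,k}$ are distinct, up to permutations of these for each $k$. For general small $z$ there are exactly $r!$ of them (Lemma \ref{solutions}). Put
\[
A=\Big(\frac{\partial\log\beta_{k,i}}{\partial x_{k',j}}\Big),\qquad
h_k=\sum_ix_{k,i}+2z_k\frac{\partial\log\Delta}{\partial z_k},\qquad
\langle F(w)\rangle=\prod_{k=1}^{r-1}\frac{\prod_{i,j}F(x_{k,i}-x_{k+1,j})}{\prod_{i\neq j}F(x_{k,i}-x_{k,j})},
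\]
and $h_0=h_r=0$. We write $[z^\mu]$ for the coefficient of $\prod_k z_k^{\mu_k}$, where $\mu_k=\binom k2\ell$. For a power series $f$ in $r-1$ variables, define
\begin{equation}\label{I}
I_{r,c}(f)=[z^\mu]\ \frac{\Sigma^m}{\Delta^{2\ell}}\sum_{x}
\frac{\big(\langle y(w)\rangle\det A\big)^{g-1}\,\det\big(z_j\,\partial h_k/\partial z_j\big)^g}{\langle1+w\rangle^{n}\,\prod_iy(x_{r-1,i})^{d}}\,f(h_1,\dots,h_{r-1}).
\end{equation}
The sum runs over the $r!$ solutions $x=x(z)$, and we will see that it is a Laurent series in $z$. Finally, set
\begin{equation}\label{delta}
\delta_r(c)=(-1)^\varepsilon\, I_{r,c}\Big(\prod_{k=1}^{r-1}\frac1{1+h_{k-1}-2h_k+h_{k+1}}\Big).
\end{equation}

\begin{theorem}(Theorem \ref{MT}, Corollary \ref{low}, Propositions \ref{mono} and \ref{lag})
Assume that $\bnu$ is admissible.
\begin{itemize}
\item[(1)] $\App\times\Bun$ is dominant and generically finite of degree $\delta_r(c)$.
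\item[(2)] We have $\delta_2(1)=1$,
\begin{equation}\label{rank3}
\delta_3(1)=[y^{g+2\ell-1}]\ \frac{(1+y)(1+y^2)^{3\ell+3g-2}}{(1-2y)(1-y)^{2\ell-2}(1-y^2)^{2g}},
\end{equation}
and $\delta_r(1)\geq\delta_3(1)\geq3$ for $r\geq3$. Hence, for $c=1$, the map $\App\times\Bun$ is birational if and only if $r=2$.
\item[(3)] For $c=1$, the maps $\App$ and $\Bun$ are generically transversal Lagrangian fibrations.
\end{itemize}
\end{theorem}

The first values in rank three are as follows. The first entry recovers the result of \cite{Ma2}.
\[
\begin{array}{c|cccccc}
(g,n)&(0,3)&(0,4)&(0,5)&(1,1)&(1,2)&(2,1)\\\hline
\delta_3(1)&3&57&1294&12&256&29205
\end{array}
\]
The theorem holds on every pointed curve. For non-admissible exponents we prove only that the degree is at most $\delta_r(c)$. It can be smaller, already in rank two \cite{LS}.

For $r\geq3$ the Wronskian is not linear in $\nabla$, and it has base points among the Higgs fields, so B\'ezout's theorem does not give the degree. We count instead the flags spanned by $s,\nabla s,\nabla^2s,\dots$. Several of our tools come from elsewhere. Counting the zeros of a logarithmic form by an Euler characteristic is a standard method; see \cite{Hu}. The spaces of flags are those of geometric Whittaker theory \cite{FGV,BFGM}. Our local factors are those of the Casselman--Shalika formula, and Lemma \ref{local} is close to Campbell's computation of nearby cycles of Whittaker sheaves \cite{Ca}. Lemma \ref{sign} uses the weight functions of \cite{FR}. The final localization follows Marian--Oprea \cite{MO} and Ontani--Sinha--Xu \cite{OSX}, and sums of the shape (\ref{I}) are familiar from the Bethe/gauge correspondence \cite{NS}.

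The paper is organized as follows. Section 2 introduces the moduli spaces and the apparent map. In section 3, we express the degree as the Euler characteristic of a space of flags. In section 4, we rewrite this number as an integral over Drinfeld's compactification. In section 5, we evaluate the integral and prove Theorem 1.1.

\section{Parabolic connections}

\subsection{The moduli spaces}

A quasi-parabolic bundle $(E,l_*)$ is a rank $r$ vector bundle with complete flags $E|_{t_i}=l^{(i)}_0\supsetneq\dots\supsetneq l^{(i)}_r=0$. Fix $\bnu=(\nu^{(i)}_j)$ with $\sum_j\nu^{(i)}_j=\res_{t_i}\nabla_L$. By a \emph{connection} on $(E,l_*)$, where $\det E\simeq L$, we mean a logarithmic connection $\nabla\colon E\to E\otimes\K$ with trace $\nabla_L$ whose residue at $t_i$ preserves $l^{(i)}_*$ and acts on $l^{(i)}_{j-1}/l^{(i)}_j$ by $\nu^{(i)}_j$.

Let $\fg$ be the sheaf of traceless endomorphisms of $E$. Let $\mathcal E^0\subset\fg$ be the subsheaf preserving $l_*$, and let $\mathcal E^1\subset\fg\otimes\K$ be the subsheaf whose residues map $l^{(i)}_{j-1}$ into $l^{(i)}_j$. Then $\mathcal E^1\simeq(\mathcal E^0)^\vee\otimes\Omega^1_C$.

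The stack $\mathcal P$ of quasi-parabolic bundles with an isomorphism $\det E\simeq L$ is smooth and irreducible of dimension $N=(r^2-1)(g-1)+n\binom r2$. Its general member is simple. To find a simple member, start from a stable bundle of degree one if $g\geq1$, and from the trivial bundle with general flags if $g=0$. Then adjust the determinant by elementary transformations and a twist. The general member also has $H^1(C,E)=0$, as a suitable sum of line bundles shows.

Let $P$ be an affine open subset of the moduli space of these bundles which carries a universal family. The map $P\to\mathcal P$ is \'etale, and we shrink $P$ freely. Since $H^1(\mathcal E^1)=H^0(\mathcal E^0)^*=0$, the connections on $(E,l_*)\in P$ form an affine space over $H^0(\mathcal E^1)=T^*_{(E,l_*)}P$. Thus the space $M$ of quadruples $(E,l_*,\nabla,[s])$ is smooth and irreducible of dimension $2N+c-1$. If $c=1$ and the members of $P$ are $\boldsymbol\alpha$-stable, then $M$ is an open subset of the moduli space $M^{\boldsymbol\alpha}(\bnu,(L,\nabla_L))$ of \cite{In}.

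\subsection{Apparent map}

For a local generator $\partial$ of $\K^{-1}$, the expressions $s\wedge\nabla_\partial s\wedge\dots\wedge\nabla_\partial^{k-1}s$ glue to a section
\[
W_k(\nabla,s)\in H^0\big(C,\textstyle\bigwedge^kE\otimes\K^{\binom k2}\big).
\]
We put $W=W_r\in H^0(C,\mathcal L)$ and $\App=[W]$. We have $m\geq2g$ and $\dim|\mathcal L|=N+c-1$. The \emph{degree} of $\App\times\Bun$ is the number of points in a general fiber.

\begin{definition}
The exponents $\bnu$ are \emph{admissible} if, for general $(E,l_*)$, we have $W(\nabla,s)\neq0$ for all connections $\nabla$ and all $s\neq0$.
\end{definition}

Suppose that $s\neq 0$ and $W=0$, and let $k$ be maximal with $W_k\neq0$. Then $s$ generates a $\nabla$-invariant subbundle $F$ of rank $k$. Since $W_k\neq0$ and $\chi(F)\leq h^0(E)$, we have $-\binom k2\ell\leq\deg F\leq k(g-1)+c$. The Fuchs relation gives $\deg F+\sum_i\sum_{j\in J_i}\nu^{(i)}_j=0$ for some sets $J_i$ of size $k$. Hence $\bnu$ is admissible outside finitely many hyperplanes.

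A flag of subbundles $F_1\subset\dots\subset F_r=E$ is \emph{transversal} if $F_k|_{t_i}\cap l^{(i)}_k=0$ for all $i,k$.

\begin{lemma}\label{osc}
If the zeros of $W$ are simple and lie outside $D$, then $W_1,\dots,W_{r-1}$ vanish nowhere and define a transversal flag.
\end{lemma}
\begin{proof}
At $p\notin D$, write $s$ in a horizontal frame. Let $o_1<\dots<o_r$ be the vanishing orders of the linear combinations of its components. Then $W_k$ vanishes to order $\sum_{j\leq k}(o_j-j+1)$, and the summands are nondecreasing. So a zero of $W_k$ with $k<r$ is a multiple zero of $W$. At $t_i$, the vector $s(t_i)$ is cyclic for the residue. Hence so is its image in $E|_{t_i}/l^{(i)}_k$.
\end{proof}

\begin{lemma}\label{cone}
Let $c=1$. The section $s$ of a general $(E,l_*)$ vanishes nowhere and $s(t_i)\notin l^{(i)}_1$. The parabolic bundle $E'=(E/\mathcal O_Cs)\otimes\K$ is general, with $\chi(E')=g+(r-1)\ell$, and so is the extension class in $\mathrm{Ext}^1(E/\mathcal O_Cs,\mathcal O_C(-D))=H^0(C,E')^*$.
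\end{lemma}
\begin{proof}
By Riemann--Roch, the pairs $(E,[s])$ such that $s$ has $j$ zeros form a stack of relative dimension $-(r-1)j$ over the stack of bundles. So $j=0$ for general $E$, and general flags avoid $s(t_i)$. A dense open substack of $\mathcal P$ is therefore an open substack of the irreducible stack of extensions split along $D$.
\end{proof}

In particular, for $r=2$ and $c=1$, the Fuchs relation shows that $\bnu$ is admissible if $\sum_i\nu^{(i)}_1\neq0$.

\section{The degree as an Euler characteristic}

In this section $\bnu$ is admissible. From now on we fix a general $\gamma\in H^0(C,\mathcal L)$. Its zeros are simple and lie outside $D$.

\subsection{The space of flags}

Put $Q_k=\K^{1-k}$ for $k<r$, and $Q_r=\mathcal L\otimes\K^{1-r}$. Let $\gamma_k\colon Q_k\to Q_{k+1}\otimes\K$ be the identity for $k<r-1$, and let $\gamma_{r-1}=\gamma$. Drinfeld's compactification is the reduced closed subvariety
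\[
\overline X_E\subset\prod_{k=1}^{r-1}\mathbb PH^0\big(C,\textstyle\bigwedge^kE\otimes\K^{\binom k2}\big)
\]
of those $\sigma=([\sigma_k])$ which are the Pl\"ucker vectors of a flag at the generic point of $C$. This flag extends to a flag of subbundles $F_\bullet$. The \emph{defect} of $\sigma$ at $p\in C$ is $\theta_p=(\mathrm{ord}_p\,\sigma_k)_k\in\mathbb N^{r-1}$. Let $X_E\subset\overline X_E$ be the open subset where there is no defect and $F_\bullet$ is transversal. These spaces form families $X\subset\overline X$ over $P$. We denote the hyperplane classes by $h_1,\dots,h_{r-1}$, and put $a_k=h_{k-1}-2h_k+h_{k+1}$.

Remembering the sections $\sigma_k$ themselves gives a torsor over $\overline X$ under $T=(\mathbb C^*)^{r-1}$. Let $\widetilde X$ be its restriction to $X$. A point of $\widetilde X$ gives isomorphisms $F_k/F_{k-1}\simeq Q_k$. The extension $F_{k+1}/F_{k-1}$ is split along $D$ by $l_*$, so it has a class in $H^1(\mathcal Hom(Q_{k+1},Q_k)(-D))$. Let $e_k$ be the Serre pairing of this class with $\gamma_k$. This function on $\widetilde X$ has $T$-weight $a_k$. It is thus a section over $X$ of the line bundle $\mathcal A_k=\mathcal O(a_k)$. We set
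\[
U=\{e_1\cdots e_{r-1}\neq0\}\subset X .
\]

Let $\fb\subset\fg$ be the stabilizer of $F_\bullet$ and $\fn$ its nilpotent radical. Transversality gives the dual exact sequences
\[
0\to\fn(-D)\to\mathcal E^0\to\fg/\fn\to0,\qquad
0\to\fb\otimes\Omega^1_C\to\mathcal E^1\to\fg/\fb\otimes\K\to0 .
\]
The space $\widetilde X$ is \'etale over the stack of iterated extensions of the $Q_k$ split along $D$. So it is smooth, with tangent space $H^1(\fn(-D))$ and cotangent space $H^0(\fg/\fb\otimes\K)$. For general $E$, the fiber $X_E$ is smooth of dimension $\chi(\fg/\fn)-(r-1)=\varepsilon$.

The second fundamental form $\II(\nabla)\in H^0(\fg/\fb\otimes\K)$ of a connection is therefore a covector on $\widetilde X$. The pullback of $\Phi\in T^*P$ is $\II(\Phi)$, and we fix the sign of $e_k$ so that $de_k=\gamma_k$. The restriction of $\II(\nabla)$ to $\widetilde X_E$ is its coboundary in $H^1(\fb\otimes\Omega^1_C)$. This is the obstruction to gluing local connections which preserve $F_\bullet$. Its diagonal components are the obstructions for the line bundles $Q_k$, namely $\deg Q_k+\sum_i\nu^{(i)}_k$ up to a common sign. Consequently, for $v\in\mathrm{Lie}\,T$,
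\begin{equation}\label{kappa}
\II(\nabla)(v)=\sum_k\kappa_k\,a_k(v),\qquad\text{where }\ \pm\kappa_k=\deg F_k+\sum_i\sum_{j\leq k}\nu^{(i)}_j .
\end{equation}
Choose a family of connections $\nabla^0$ over the affine variety $P$. By (\ref{kappa}), the $T$-invariant form
\[
\omega=\II(\nabla^0)-\sum_k\kappa_k\,d\log e_k
\]
descends to $U$.

\subsection{A compactification}

Let $\sigma\in\overline X$, and let $p_0\notin D$ be a point without defect, with local coordinate $t$. Near $\sigma$ in the $T$-torsor, choose a frame of the universal bundle around $p_0$ which is adapted to $F_\bullet$ and lifts fixed frames of the $Q_k$. Let $\xi$ be a strictly upper triangular matrix with entries in $\mathbb C[t^{-1}]$, and reglue the bundle at $p_0$ by $1+\epsilon\xi$. The $\sigma_k$ and $l_*$ are carried along. As $P\to\mathcal P$ is \'etale, we obtain a family of \'etale-local automorphisms of the torsor, equal to the identity for $\epsilon=0$. They preserve $\widetilde X$ and add the constant $\pm\epsilon\res_{p_0}\tr(\xi\gamma_k)$ to $e_k$. Let $v_\xi$ be their derivative at $\epsilon=0$. The constants $v_\xi(e_1),\dots,v_\xi(e_{r-1})$ can be prescribed arbitrarily.

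\begin{lemma}\label{compact}
After shrinking $P$, there is a smooth variety $\widehat X\supset X$, projective over $\overline X$, with the following properties. The complement $B=\widehat X\setminus X$ is the preimage of $\overline X\setminus X$. Each $e_k$ extends to a morphism to $\mathbb P(\mathcal O\oplus\mathcal A_k)$, and $B+\sum_k\{e_k=0\}$ is a reduced simple normal crossing divisor relative to $P$. The $v_\xi$ lift to vector fields tangent to $B$.
\end{lemma}
\begin{proof}
Take the closure of the graph of $(e_k)_k$ over $X$. Apply to it and to its boundary a log resolution which commutes with smooth morphisms \cite[Theorems 3.35 and 3.36]{Ko}. The automorphisms above act on the closure of the graph, so they lift, and the $v_\xi$ are tangent to $B$. Since the $v_\xi(e_k)$ are arbitrary, the divisors $\{e_k=0\}$ are smooth and transversal to each other and to all strata of $B$. Finally, apply generic smoothness to the strata.
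\end{proof}

\begin{lemma}\label{logpole}
The form $\omega$ has logarithmic poles along $\widehat X\setminus U$.
\end{lemma}
\begin{proof}
Consider a map from a disc $\mathbb D$, with coordinate $\tau$, to the $T$-torsor over $\overline X$, which sends $\mathbb D\setminus0$ to $\widetilde X$. It suffices to show that $\II(\nabla^0)(\partial_\tau)=O(1/\tau)$ for every such map.

Blow up $C\times\mathbb D$ over the defect points until the flag extends to a flag of subbundles. Call the resulting surface $S$, and its reduced central fiber $S_0$. Take $p_0$ as above. Over $C\setminus p_0$, choose connections on the $Q_k$, and a lift $\nabla_\tau$ of $\partial_\tau$ to the bundle which preserves $l_*$. Cover $S$ by small open sets $S_\alpha$, so that $p_0\times\mathbb D$ and the strict transform of each $t_i\times\mathbb D$ meet only one of them. A splitting of the flag over $S_\alpha$ and the connections on the $Q_k$ give an absolute connection $\nabla_\alpha$. It has logarithmic poles along $S_0$, because the graded pieces are the $Q_k$ twisted by divisors supported on $S_0$. For $\tau\neq0$ write
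\[
\nabla^0+\nabla_\tau\,d\tau-\nabla_\alpha=\Gamma_\alpha=A_\alpha+v_\alpha\,d\tau ,
\]
where $A_\alpha$ is the component along $C$. Both $A_\alpha-A_\beta$ and $v_\alpha-v_\beta$ take values in $\fn$. Choose $v'_\alpha\in v_\alpha+\fn$ preserving $l_*$. Up to sign, $\II(\nabla^0)(\partial_\tau)$ is the class of $\tr A_\alpha(v'_\alpha-v'_\beta)$ in $H^1(\Omega^1_C)=\mathbb C$. Since $\tr(\fn\,\fn)=0$, we have
\[
2\tr A_\alpha(v'_\alpha-v'_\beta)=\varphi_\alpha-\varphi_\beta-\tr(\Gamma_\alpha\wedge\Gamma_\beta)/d\tau,\qquad\varphi_\alpha=\tr A_\alpha(2v'_\alpha-v_\alpha).
\]
The $2$-forms $\tau\tr(\Gamma_\alpha\wedge\Gamma_\beta)$ are holomorphic. So $\tau$ times the last term is a cocycle of the relative dualizing sheaf of $S/\mathbb D$, and its trace is holomorphic in $\tau$.

The term $\varphi_\alpha-\varphi_\beta$ contributes the residues of the $\varphi_\alpha$. The residue at $p_0$ is holomorphic in $\tau$. At $t_i$ it is $\tr R(2v'_\alpha-v_\alpha)$, where $R=\res_{t_i}\nabla^0$. Here $v_\alpha=O(1/\tau)$. Moreover $\tr Rv'_\alpha=\sum_j\nu^{(i)}_j(v'_\alpha)_{jj}$, and $(v'_\alpha)_{jj}\,d\tau$ is the difference of two connections on the line bundle $l^{(i)}_{j-1}/l^{(i)}_j$ over $\mathbb D$. One of them is holomorphic. The other comes from the meromorphic identification with $Q_j|_{t_i}$. So this term is also $O(1/\tau)$.
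\end{proof}

\subsection{The zeros of $\omega$}

\begin{proposition}\label{euler}
For general $(E,l_*)$, the logarithmic form $\omega|_{\widehat X_E}$ has no zero on $B$, and its zero scheme is the fiber of $\App\times\Bun$ over $([\gamma],(E,l_*))$. Hence the degree of $\App\times\Bun$ is $(-1)^\varepsilon\chi(U_E)$.
\end{proposition}
\begin{proof}
Let $\sigma\in\overline X_E$, and suppose that a connection $\nabla$ satisfies
\begin{equation}\label{oper}
\II(\nabla)=\sum_kb_k\gamma_k\qquad(b_k\in\mathbb C)
\end{equation}
at the generic point of $C$. Then $W_k(\nabla,\sigma_1)=b_1^{k-1}b_2^{k-2}\cdots b_{k-1}\sigma_k$, where $\sigma_r=\gamma$. By admissibility no $b_k$ is zero. So $[W]=[\gamma]$, and $\sigma\in X_E$ by Lemma \ref{osc}. Conversely, if $[W(\nabla,s)]=[\gamma]$, then $\sigma=([W_k])$ lies in $X_E$ and satisfies (\ref{oper}). Both constructions work in families. So the fiber is the scheme of pairs $(\sigma,\nabla)$ with $\sigma\in X_E$ which satisfy (\ref{oper}).

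A zero of $\omega|_{\widehat X_E}$ is a point at which the logarithmic form $\omega$ equals the pullback of some $\Phi\in T^*P$, and this $\Phi$ is unique. Put $\nabla=\nabla^0-\Phi$. On $\widetilde X$, complete the $e_k$ to local coordinates $(e_k,\eta_j)$, and write $\II(\nabla)=\sum b_k\,de_k+\sum c_j\,d\eta_j$. Then
\[
\omega-\II(\Phi)=\sum_k(b_ke_k-\kappa_k)\,d\log e_k+\sum_jc_j\,d\eta_j .
\]
By (\ref{kappa}), the equations $c_j=0$ imply $b_ke_k=\kappa_k$. So over $X_E$ the zero scheme is defined by (\ref{oper}).

Now take a zero on $B$, with image $\sigma\in\overline X_E\setminus X_E$. If $\res_{p_0}\tr(\xi\gamma_k)=0$ for all $k$, then $v_\xi$ is a logarithmic vector field. Evaluating on it gives $\res_{p_0}\tr(\xi\,\II(\nabla))=0$ at $\sigma$. As this holds for all such $\xi$, equation (\ref{oper}) holds near $p_0$. Hence $\sigma\in X_E$, a contradiction.

A general fiber is finite and reduced. So its cardinality is the top Chern number of the logarithmic cotangent bundle of $\widehat X_E$, which is $(-1)^\varepsilon\chi(U_E)$.
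\end{proof}

\section{The Euler characteristic of the space of flags}

\subsection{Characteristic classes and Milnor fibers}

The Chern--Schwartz--MacPherson class $\csm$ sends constructible functions to homology classes and commutes with proper pushforward \cite{Mac}. If $V$ is smooth and projective and $B$ is a simple normal crossing divisor, then $\csm(1_{V\setminus B})=c(T_V(-\log B))$ \cite{Al}. On a smooth variety $V$, the Segre class $\csm/c(T_V)$ commutes with pullback by maps transversal to a Whitney stratification adapted to the function. The same holds equivariantly \cite[\S\S3.3--3.4]{Oh}.

Let $V^\circ$ be a smooth open subset of a variety $V$, and let $e$ be a regular function on $V^\circ$. For $v\in V$, take a small ball $\mathbb B$ around $v$ and then $R\gg0$, and put
\[
\psi_e(v)=\chi(\mathbb B\cap V^\circ\cap\{e=R\}).
\]
Let $\pi\colon\widehat V\to V$ be a log resolution of the closure of $V^\circ$, with boundary $\bigcup B_i$, on which $e$ is a morphism to $\mathbb P^1$ with polar divisor $\sum m_iB_i$. Put $B_i^\circ=B_i\setminus\bigcup_{j\neq i}B_j$. A'Campo's formula \cite{AC,GLM} states that
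\begin{equation}\label{acampo}
\psi_e(v)=\sum_im_i\,\chi(B_i^\circ\cap\pi^{-1}(v)).
\end{equation}
Thus $\psi_e$ commutes with smooth pullback. It does not change if $e$ is multiplied by a unit, or if a function holomorphic at $v$ is added to $e$. If a torus fixes $v$ and preserves $V^\circ$ and $e$, then $\psi_e(v)$ can be computed on the fixed locus, because $\mathbb B$ can be chosen invariant under the compact torus.

\subsection{The local computation}

Define a constructible function $\phi(\sigma)=\prod_{p\in C}\phi_p(\sigma)$ on $\overline X$ by
\[
\phi_p=\begin{cases}
[z^{\theta_p}]\,\Delta&p\notin D,\ \gamma(p)\neq0,\\
[z^{\theta_p}]\,\Delta\Sigma&\gamma(p)=0,\\
\sgn(w_i)&p=t_i,\ \theta_p=0,\\
0&p=t_i,\ \theta_p\neq0 .
\end{cases}
\]
Here $w_i\in S_r$ is the relative position of $F_\bullet|_{t_i}$ and $l^{(i)}_*$, normalized so that $w_i=1$ for transversal flags.

Let $Y\to\overline X$ be the bundle of lines in $\bigoplus_k\mathcal A_k^{-1}$, with homogeneous coordinates $b_k$. Let $Y^\circ$ be the part over $X$ where no $b_k$ vanishes. Then $e=\sum b_ke_k$ is a section of $\mathcal O_Y(1)$ over $Y^\circ$, and $\psi_e$ is well defined on $Y$.

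\begin{lemma}\label{local}
The value of $1_{Y^\circ}-\psi_e$ at $(\sigma,[b])$ is $\phi(\sigma)$ if no $b_k$ vanishes, and is $0$ otherwise.
\end{lemma}
\begin{proof}
Step 1: we pass to a local model. Let $S\subset C$ consist of the $t_i$ and the defect points. Choose a flag of subbundles $E=G^0\supset\dots\supset G^r=0$ which is opposite to $F_\bullet$ on $S$, and such that each $l^{(i)}_*$ is a coordinate flag for the lines $F_k\cap G^{k-1}$. We choose the line subbundles $G^{r-1}$, $G^{r-2}/G^{r-1},\dots$ in turn, with prescribed fibers on $S$ and with degrees $d_1\ll\dots\ll d_{r-1}\ll0$. This is possible because global generation and the vanishing of $H^1$ pass to quotients. Then the deformations of $G^\bullet$ are unobstructed, so the space of data $(E,l_*,\sigma,G^\bullet)$ is smooth over $\overline X$ at our point.

Let $f_k$ be the image of $\sigma_k$ in $\det(E/G^k)\otimes\K^{\binom k2}$. Away from the zeros of the $f_k$, the two flags identify $E$ with $\bigoplus Q_k$. So $(E,\sigma,G^\bullet)$ amounts to independent modifications of $\bigoplus Q_k$ at these zeros. This is the factorization property of Zastava spaces (\cite[\S2]{BFGM}, \cite[\S2]{Ca}). It shows that our space is locally a product $\prod_pZ_p$, where $Z_p$ parametrizes the modifications near $p$, together with a flag in $E|_p$ if $p\in D$. Using a coordinate $t$ at $p$ and frames $\epsilon_k$ of the $Q_k$, we regard $Z_p$ as the corresponding space on $\mathbb A^1$.

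On the part lying over $X$, the splitting of $F_{k+1}/F_{k-1}$ given by $G^\bullet$ differs from a regular local splitting, compatible with $l_*$, by a meromorphic homomorphism $u\colon Q_{k+1}\to Q_k$. The function $e_k$ is the sum of the residues of $\gamma_ku$. Hence $e_k=\sum_pe_{k,p}$, with $e_{k,p}$ defined on an open subset of $Z_p$. For $p\notin S$ the factor $Z_p$ is smooth and $e_{k,p}$ is holomorphic at our point, so we may discard it. For $p\in S$, our point $o_p\in Z_p$ is the lattice with basis $t^{\theta_{k-1}-\theta_k}\epsilon_k$, where $\theta=\theta_p$ and $\theta_0=\theta_r=0$. If $p\in D$, it carries a coordinate flag.

Step 2: the case $b_j=0$. Scaling $\epsilon_1,\dots,\epsilon_j$ gives an action of $\mathbb C^*$ on $\prod_{p\in S} Z_p$ fixing $(o_p)$. It scales the $e_{j,p}$ and preserves the other $e_{k,p}$. Let it scale $b_j$ inversely. Then it preserves $e$ and has no fixed point with $b_j\neq0$. So $\psi_e=0$.

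Step 3: we localize with respect to rotations. Assume that no $b_k$ vanishes. Scaling the frames removes the dependence on $b$, so we may take $b_k=1$. Choose the frames so that $\gamma_k\epsilon_k=t^{\lambda_{k+1}-\lambda_k}\epsilon_{k+1}\,dt/t$, where
\[
\lambda=(0,1,\dots,r-1),\qquad(0,1,\dots,r-2,r),\qquad(0,\dots,0)
\]
at an ordinary point, at a zero of $\gamma$, and at a point of $D$, respectively. Let $\mathbb C^*$ act on $Z_p$ by scaling $t$ and fixing the vectors $\epsilon'_k=t^{\lambda_k}\epsilon_k$. This action fixes $o_p$. It preserves the $\gamma_k$, and hence the $e_{k,p}$. So we may replace each $Z_p$ by its fixed locus.

A fixed lattice is graded, so it is the same as a filtration of $V=\langle\epsilon'_1,\dots,\epsilon'_r\rangle$. The degrees of a homogeneous basis can be read off from the graded pieces of either flag. From $G^\bullet$ they are $-\lambda_k-\theta_k+\theta_{k-1}$. From $F_\bullet$, if there is no defect, they are $-\lambda_k$. Thus there is no fixed point without defect unless
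\begin{equation}\label{theta}
\theta_k=\sum_{j\leq k}(\lambda_{w(j)}-\lambda_j)\quad\text{for some }w\in S_r .
\end{equation}
If (\ref{theta}) fails at some $p$, both $1_{Y^\circ}$ and $\psi_e$ vanish.

Suppose that (\ref{theta}) holds at every $p$. Let $N^+$ and $B^-$ be the upper unitriangular and the lower triangular subgroups of $GL(V)$. If $p\notin D$, then $w$ is unique and the filtrations are complete flags. The fixed locus is the $B^-$-orbit of $o_p$. This is a Schubert cell $\Omega_{w_p}=B^-w_pB^-/B^-$, with $w_p=w^{-1}$. The part without defect is $R_{w_p}=\Omega_{w_p}\cap N^+B^-/B^-$. The point $uB^-$ with $u\in N^+$ is the lattice with basis $t^{-\lambda_k}u\epsilon'_k$, and there $e_{k,p}=u_{k,k+1}$ up to a fixed sign.

If $p=t_i$, then $\theta=0$, $Z_p$ is the flag variety and $o_p=w_pB^-$ with $\sgn(w_p)=\sgn(w_i)$. The transversal flags are the $uB^-$, and $e_{k,p}$ is given by the same formula. A neighborhood of $o_p$ is $(N^+\cap w_pN^+w_p^{-1})\times\Omega_{w_p}$. The first factor only adds a holomorphic function to $e_{k,p}$. So we arrive at the same model.

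Step 4: we compute in the model. Put $R=\prod_pR_{w_p}\subset\Omega=\prod_p\Omega_{w_p}$. A principal one-parameter subgroup contracts the affine space $\Omega$ to the point $o=(o_p)$, and $e$ has negative weight. Rescaling the ball gives $\psi_e(o)=\chi(R\cap\{e=1\})$. The same action gives $1_R(o)=\chi(R)=\chi(R\cap\{e=0\})$. So the value we want is
\[
\chi'(R):=\chi(R\cap\{e=0\})-\chi(R\cap\{e=1\}).
\]
In each factor the nonzero fibers of $e$ are isomorphic, and it follows that $\chi'(R)=\prod_p\chi'(R_{w_p})$. Clearly $\chi'(R_1)=1$. For a simple reflection $s_k$, the subset $R_w\sqcup R_{ws_k}$ of $N^+$ is stable under right multiplication by the $k$-th simple root subgroup. This subgroup translates $e$, so $\chi'(R_w)+\chi'(R_{ws_k})=0$. Hence $\chi'(R_w)=\sgn(w)$.

This is the asserted factor at $t_i$. For $p\notin D$, summing $\sgn(w)z^\theta$ over the solutions of (\ref{theta}) gives $\det(\zeta_j^{\lambda_i})/\prod_j\zeta_j^{\lambda_j}$. This equals $\Delta$ or $\Delta\Sigma$, respectively.
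\end{proof}

\subsection{An integral formula}

\begin{proposition}\label{integral}
For general $(E,l_*)$, we have $\displaystyle\chi(U_E)=\int_{\overline X_E}\csm(\phi)\prod_k\frac1{1+a_k}$.
\end{proposition}
\begin{proof}
Let $Y^*=Y^\circ_E\cap\{e\neq0\}$. Its fiber over a point of $U_E$ is the complement of $r$ general hyperplanes in $\mathbb P^{r-2}$. Its other fibers carry a free $\mathbb C^*$-action or are empty. So $\chi(Y^*)=(-1)^r\chi(U_E)$.

The proof of Lemma \ref{compact} applies to $(Y,Y^\circ,e)$. On the fiber over $E$ of the resulting resolution, let $B=\bigcup B_i$ be the boundary, and let $Z$ and $\Pi=\sum m_iB_i$ be the zero and polar divisors of $e$. Then $B+Z$ has simple normal crossings, $Z\cap\Pi=\emptyset$, and $Z-\Pi=H:=c_1(\mathcal O_Y(1))$. Hence $(1+Z)(1-\Pi)=1+H$, and
\[
\chi(Y^*)=\int\frac{c(T(-\log B))}{1+Z}=\int\frac{c(T(-\log B))(1-\Pi)}{1+H}.
\]
We have $c(T(-\log B))\cdot B_i=\csm(1_{B_i^\circ})$. By (\ref{acampo}), the last numerator pushes forward to $\csm(1_{Y^\circ}-\psi_e)$ on $Y_E$. By Lemma \ref{local} this is the flat pullback of $\csm(\phi)$, because the relative tangent bundle with logarithmic poles along $\prod b_k=0$ is trivial. Finally, $\prod_k(H-a_k)=0$, so the integral of $(1+H)^{-1}$ along the fibers is $(-1)^r\prod_k(1+a_k)^{-1}$.
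\end{proof}

\section{The degree of $\App\times\Bun$}

\subsection{Hyperquot schemes}

We first treat the factors of $\phi$ at the marked points. Consider the space of chains of linear maps $V_1\to\dots\to V_r$, where $\dim V_k=k$ and $V_r$ has a flag $l_*$. Let $\varsigma_r$ be the function which is $0$ unless all maps are injective, and which is then the sign of the relative position of the image flag and $l_*$. It is invariant under $\prod_{k<r}GL(V_k)$ and the stabilizer of $l_*$. Put $u_j=c_1(l_{j-1}/l_j)$.

\begin{lemma}\label{sign}
Equivariantly, $\csm(\varsigma_r)=\prod_{k<r}c(\End V_k)\prod_{a<b}(1+u_b-u_a)$.
\end{lemma}
\begin{proof}
We use induction on $r$. An injective map $V_{r-1}\to V_r$ induces a flag $l'_*$ on $V_{r-1}$, with jumps $\{i_1<\dots<i_{r-1}\}=\{1,\dots,r\}\setminus\{j\}$ for some $j$. Then $\varsigma_r=(-1)^{r-j}\varsigma_{r-1}$. For given $l'_*$ and $j$, these maps are the matrices whose $(b,a)$ entry is zero for $b<i_a$ and nonzero for $b=i_a$. Put $v_a=-c_1(l'_{a-1}/l'_a)$. The class of this set is $\prod_aq_{i_a}(v_a)$, where
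\[
q_i(v)=\prod_{b<i}(v+u_b)\prod_{b>i}(1+v+u_b).
\]
The variety of flags $l'_*$ has tangent weights $v_b-v_a$ $(a<b)$. Its total Chern class, multiplied by the inductive factor $\prod_{a<b}(1+v_a-v_b)$, is $c(\End V_{r-1})$. After integration over $l'_*$, the remaining factor is
\[
\sum_j(-1)^{r-j}\det\big(q_i(v_b)\big)_{i\neq j}\Big/\prod_{a<b}(v_b-v_a).
\]
The $q_i$ are monic of degree $r-1$. By Laplace expansion, this sum is the determinant of their matrix of coefficients. Since $(q_i(-u_j))$ is triangular, that determinant equals $\prod_{a<b}(1+u_b-u_a)$.
\end{proof}

For $\mathbf d\in\mathbb Z^{r-1}$, let $\HQ_{\mathbf d}$ be the hyperquot scheme of subsheaves $E_1\subset\dots\subset E_r=E$ with $\operatorname{rank}E_k=k$ and $\deg E_k=-d_k$. It has a virtual class, compatible with deformations of $E$, with virtual tangent bundle
\[
T^\vir=\sum_{k<r}\big(R\Hom(E_k,E_{k+1})-R\Hom(E_k,E_k)\big);
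\]
see \cite{MR,OSX}. Let $x_{k,i}$ be the Chern roots of $E_k^\vee$ at a point of $C$, and let $\bar x=(\sum_ix_{k,i})_k$. Write $\Psi=2\log\Delta=\sum_\theta\Psi_\theta z^\theta$.

For nonzero $\theta^1,\dots,\theta^s\in\mathbb N^{r-1}$ and $(p_j)\in C^s$, put $T_k=\sum_j\theta^j_kp_j$. Let $\mathfrak p$ be the pullback of the class of a point under the map from $C^s\times\HQ_{\mathbf d}$ to a product of Picard varieties given by $(\det(E_k)(-T_k))_k$. Let $\pt_j$ be the point class of the $j$-th factor of $C^s$.

\begin{proposition}\label{hyper}
For general $(E,l_*)$ and any power series $f$, the integral $\int\csm(\phi)f(h)$ equals
\begin{equation}\label{hq}
[z^\mu]\ \frac{\Sigma^m}{\Delta^{2\ell}}\sum_{\mathbf d}z^{\mathbf d}\sum_{s\geq0}\frac1{s!}\sum_{\theta^1,\dots,\theta^s}\prod_j\Psi_{\theta^j}z^{\theta^j}\int_{C^s\times[\HQ_{\mathbf d}]^\vir}\frac{\mathfrak p\;c(T^\vir)}{\langle1+w\rangle^n}\,f\Big(\bar x+\sum_j\theta^j\pt_j\Big).
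\end{equation}
\end{proposition}
\begin{proof}
For $\mathbf d+\sum\theta^j=\mu$, let $\mathcal H\subset C^s\times\HQ_{\mathbf d}$ be the locus where $\det(E_k)(-T_k)\simeq\K^{-\binom k2}$ for all $k$. Taking determinants gives a morphism $\mathcal H\to\overline X_E$, under which $h$ pulls back to $\bar x+\sum\theta^j\pt_j$.

Fix a saturated flag and a point $p$, and consider the chains of subsheaves inside this flag with defect $\theta$ at $p$. Their Euler characteristic is $[z^\theta]\Delta^{-1}$. Indeed, for a local splitting, the torus-fixed chains are $E_k=\bigoplus_{i\leq k}t^{m_{k,i}}\mathcal O$ with $m_{k,i}\geq m_{k+1,i}$ and $m_{r,i}=0$.

Define $\mathbb Q$-valued constructible functions $\rho_\theta$ on $C$ as follows. The series $\sum_\theta\rho_\theta(p)z^\theta$ is $\Psi$ at an ordinary point, $\Psi+\log\Sigma$ at a zero of $\gamma$, and $0$ on $D$. Then $\Delta^{-1}\exp\sum_\theta\rho_\theta(p)z^\theta$ is the generating series of $\phi_p$ for $p\notin D$. Therefore $\phi$ is the sum of the pushforwards of the functions
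\[
\frac1{s!}\prod_j\rho_{\theta^j}(p_j)\prod_i\varsigma_r(E_\bullet|_{t_i})
\]
from the various $\mathcal H$.

Now let $(E,l_*)$ vary. The obstructions to deforming a chain with prescribed determinants and prescribed restriction to $D$ lie in $\mathbf H^2$ of the complex
\[
\bigoplus_{k\leq r}\mathcal End_0(E_k)(-D)\longrightarrow\bigoplus_{k<r}\mathcal Hom(E_k,E_{k+1})(-D).
\]
This group vanishes, because the differential is generically surjective. So the family of the $\mathcal H$ is smooth over the product of $C^s$ with $n$ copies of the stack of chains of Lemma \ref{sign}. By generic smoothness over $P$, for general $(E,l_*)$ each $\mathcal H$ is unobstructed, hence smooth of the expected dimension, and it is transversal to the strata of our function. Its class is $\mathfrak p\cap[C^s\times\HQ_{\mathbf d}]^\vir$, and $c(T_{\mathcal H})=c(T_{C^s})c(T^\vir)$.

We may therefore pull back Segre classes. By Lemma \ref{sign} with $u=0$, each $t_i$ contributes $\langle1+w\rangle^{-1}$. Moreover
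\[
\sum_\theta\csm(\rho_\theta)z^\theta=\Psi\,[C]+(m\log\Sigma-\ell\Psi)\,[\pt].
\]
The terms containing $[\pt]$ exponentiate to $\Sigma^m\Delta^{-2\ell}$.
\end{proof}

\subsection{The Bethe equations}

We also consider (\ref{bethe}) with parameters $x_{r,i}=u_i$. Put $P_k(t)=\prod_i(t-x_{k,i})$ and $P_0=1$. For distinct roots, clearing denominators turns (\ref{bethe}) into
\begin{equation}\label{poly}
P_k(t)\ \big|\ P_{k+1}(t)P_k(t+1)P_{k-1}(t-1)+z_kP_{k+1}(t+1)P_k(t-1)P_{k-1}(t).
\end{equation}

\begin{lemma}\label{solutions}
Near $P_k=t^k$ and $z=u=0$, the equations (\ref{poly}) define a finite flat cover of degree $r!$ of the $(z,u)$-space. For $u=0$ and general small $z$, its fiber consists of $r!$ distinct solutions of (\ref{bethe}). At these, $\det A$ and all the differences occurring in (\ref{bethe}) are nonzero.
\end{lemma}
\begin{proof}
There are as many equations as unknown coefficients. For $z=0$ they say that $P_1\mid P_2\mid\dots\mid P_r$, which is a finite cover of degree $r!$ of the $u$-space. This proves the first assertion.

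For $u=0$, substitute $z_k=\epsilon^{3k-1}z'_k$ and $x_{k,i}=\epsilon^kx'_{k,i}$. At $\epsilon=0$, the equations (\ref{bethe}) become $(x'_{k,i})^{k+1}=z'_k\prod_j(-x'_{k-1,j})$. Choosing $k$ of the $k+1$ roots for $k=1,\dots,r-1$ in turn gives $r!$ nondegenerate solutions. They persist for small $\epsilon$.
\end{proof}

\begin{proposition}\label{VI}
For general $(E,l_*)$ and any power series $f$, we have $\int\csm(\phi)f(h)=I_{r,c}(f)$.
\end{proposition}
\begin{proof}
We may assume that $f$ is a polynomial.

Step 1: we localize. In (\ref{hq}), deform $E$ to $\bigoplus L_i$, and let a torus act on the $L_i^\vee$ with weights $u_i$. We apply virtual localization \cite{GP}. The fixed loci are indexed by an ordering of the $L_i$ and by integers $n_{k,i}\geq0$. For the standard ordering, $E_k=\bigoplus_{i\leq k}L_{k,i}$, where $L_{r,i}=L_i$ and $L_{k,i}\subset L_{k+1,i}$ has colength $n_{k,i}$. The fixed locus is $\prod\mathrm{Sym}^{n_{k,i}}C$, and the fixed part of $T^\vir$ is its tangent bundle. Put $m_{k,i}=-\deg L_{k,i}$. The differences $\eta_{k,i}=x_{k,i}-x_{k+1,i}$ are the classes of the divisors which contain a given point.

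Let $J$ be the Jacobian and $\vartheta$ its theta class. For $\alpha\in H^*(J)$, Poincar\'e's formula gives
\begin{equation}\label{poincare}
\int_{\mathrm{Sym}^jC}F(\eta)\,\alpha=\res_{\eta=0}F(\eta)\,\eta^{g-1-j}\,d\eta\int_Je^{\vartheta/\eta}\alpha .
\end{equation}
The right side vanishes for $j<0$. Consider a family of line bundles of degree $j$ whose first Chern class at a point of $C$ is $w$. By Grothendieck--Riemann--Roch, its direct image has total Chern class $(1+w)^{j+1-g}e^{-\vartheta/(1+w)}$ and equivariant Euler class $w^{j+1-g}e^{-\vartheta/w}$. By (\ref{poincare}), each nontrivial summand of $T^\vir$, fixed or moving, therefore contributes
\[
\Big(y(w)^{g-1-j}\exp\frac{\vartheta}{w(1+w)}\Big)^{\pm1},
\]
provided that we integrate over $J^{\binom r2}$ and take the residue at $\eta=0$.

Let $\mathsf a_\iota,\mathsf b_\iota$ be a symplectic basis of $H^1(J)$. For a symmetric matrix $A$, put $\Theta_A=\sum_{\iota,i,j}A_{ij}\mathsf a^{(i)}_\iota\mathsf b^{(j)}_\iota$ on the corresponding power of $J$. Since $y'/y=1/(w(1+w))$, the product of the above contributions with $z^{\mathbf d}$ is
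\[
\prod_{k<r,\,i}\Big(\frac{z_k}{\beta_{k,i}}\Big)^{m_{k,i}}\prod_{i,j}y(x_{r-1,i}-u_j)^{-\deg L_j}\ \langle y(w)\rangle^{g-1}e^{\Theta_A},
\]
where $A$ is the matrix defined in the introduction.

Step 2: we integrate over $J^{\binom r2}$ and $C^s$. Let $\mathsf S$ be the matrix of the map $x\mapsto\bar x$, and put $A'=\mathsf SA^{-1}\,{}^t\mathsf S$. We have $\int e^{\Theta_A}=(\det A)^g$. Completing the square shows that the pushforward of $e^{\Theta_A}$ under $\mathsf S\colon J^{\binom r2}\to J^{r-1}$ is
\[
(\det A\det A')^g\exp\Theta_{A'^{-1}}.
\]
The factor $\mathfrak p$ pulls this class back to $C^s$ by $(T_k)_k$.

Expand $f$ in the classes $\pt_j$. By Taylor's formula, the factors of $C^s$ which carry a $\pt_j$ together replace $f(\bar x)$ by $f(h)$, where $h_k=\bar x_k+z_k\partial\Psi/\partial z_k$. Over the other factors, the integral of $\exp\Theta_{A'^{-1}}$ is a sum over their distributions into $g$ groups, one for each $\iota$. Each group contributes the determinant of $({}^t\theta^iA'^{-1}\theta^j)$, with $i,j$ in the group. Put
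\[
\Psi''=\sum_\theta\Psi_\theta z^\theta\,\theta\,{}^t\theta=\Big(\frac{\partial^2\Psi}{\partial\log z_j\,\partial\log z_k}\Big).
\]
By the Cauchy--Binet formula, the sum of these contributions is $\det(1+A'^{-1}\Psi'')^g$. Altogether, $e^{\Theta_A}f$ is replaced by $(\det A\det(A'+\Psi''))^gf(h)$, which is polynomial in the entries of $A$.

Step 3: we sum over the degrees. The function $\tilde\beta_{k,i}=\prod_{j=i}^k\beta_{j,i}$ is $\eta_{k,i}$ times a unit. The dependence on $n_{k,i}$ is through the factor $(z_i\cdots z_k/\tilde\beta_{k,i})^{n_{k,i}}$. We may sum over all $n_{k,i}\in\mathbb Z$, since negative values contribute zero. Take the $\tilde\beta_{k,i}$ as coordinates in the residue. The sum then divides the remaining factors by $\det(\partial\log\tilde\beta/\partial\eta)=\det A$ and evaluates them at $\tilde\beta_{k,i}=z_i\cdots z_k$. This is the solution of (\ref{bethe}) with $x_{k,i}=u_i$ at $z=0$. Along it, $A\,dx={}^t\mathsf S\,d\log z$, so $A'+\Psi''=(z_j\partial h_k/\partial z_j)$.

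The $r!$ orderings give all sheets of the cover in Lemma \ref{solutions}. Hence the equivariant version of the sum over $\mathbf d$ in (\ref{hq}) equals the sum over $x$ in (\ref{I}), with $\prod_iy(x_{r-1,i})^d$ replaced by $\prod_{i,j}y(x_{r-1,i}-u_j)^{\deg L_j}$.

Step 4: we set $u=0$. The first of these sums is a Laurent series in $z$ with coefficients in $\mathbb C[[u]]$. By Lemma \ref{solutions}, the second is a quotient of two holomorphic germs in $(z,u)$ whose denominator does not vanish identically on $u=0$. Clear this denominator and put $u=0$.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{MT}
If $\bnu$ is admissible, the degree of $\App\times\Bun$ is $\delta_r(c)$. For arbitrary $\bnu$, every fiber has at most $\delta_r(c)$ isolated points.
\end{theorem}
\begin{proof}
The first assertion follows from Propositions \ref{euler}, \ref{integral} and \ref{VI}. Now let $\bnu$ vary. On the locus $W\neq0$ we obtain a morphism to $|\mathcal L|\times P\times\{\bnu\}$ between smooth irreducible varieties of the same dimension. Its degree is $\delta_r(c)$. Such a morphism is open near an isolated point of a fiber, which gives the second assertion.
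\end{proof}

\begin{corollary}\label{low}
We have
\[
\delta_2(c)=[y^{c-1}]\ \frac{(1+y^2)^{m}}{(1-y^2)^{2g-1}(1-y)^{2\ell}},
\]
and $\delta_3(1)$ is given by (\ref{rank3}). In particular, $\delta_2(1)=1$ and $\delta_3(1)\geq3\cdot2^{g+2\ell-2}$.
\end{corollary}
\begin{proof}
Let $r=2$ and $y=y(x_{1,1})$. The Bethe equation is $y^2=z$, and
\[
\langle y(w)\rangle=y^2,\quad\langle1+w\rangle=\frac1{(1-y)^2},\quad A=\frac{2(1-y)^2}y,\quad h=\frac y{1+y},\quad z\frac{dh}{dz}=\frac y{2(1+y)^2}.
\]
Substitute these into (\ref{I}) and replace $y$ by $-y$. Since $\varepsilon=c-1$, we obtain
\begin{equation}\label{I2}
(-1)^\varepsilon I_{2,c}(f)=[y^{c-1}]\ \frac{(1+y^2)^m(1+y)^2}{(1-y^2)^{2g}(1-y)^{2\ell}}\,f\Big(\frac{-y}{1-y}\Big).
\end{equation}
Taking $f=(1-2h)^{-1}$ gives $\delta_2(c)$.

Let $r\geq3$ and $c=1$, and take $E'$ as in Lemma \ref{cone}. The relation $\sigma_{k+1}=s\wedge\sigma'_k$ identifies $\overline X_E$ with $\overline X_{E'}$, for the same $\gamma$. Under it, $h_1=0$ and $h_{k+1}=h'_k$. The functions $\phi$ agree, because setting $z_1=0$ turns $\Delta$ and $\Sigma$ into their versions in rank $r-1$. For $r=3$, Propositions \ref{euler}, \ref{integral} and \ref{VI} now show that $\delta_3(1)$ is (\ref{I2}) with
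\[
c=g+2\ell,\qquad m=3\ell+3g-2,\qquad f=\frac1{(1+h)(1-2h)}.
\]
This is (\ref{rank3}). All factors there have nonnegative coefficients, and $(1+y)/(1-2y)$ gives the lower bound.
\end{proof}

\begin{proposition}\label{mono}
We have $\delta_r(c+1)\geq\delta_r(c)$, and $\delta_r(1)\geq\delta_{r-1}(g+(r-1)\ell)$ for $r\geq3$. Hence $\delta_r(c)\geq1$ in all cases, and $\delta_r(c)\geq\delta_3(1)\geq3$ for $r\geq3$.
\end{proposition}
\begin{proof}
Let $\bnu$ and $(E,l_*)$ be general, with $\chi(E)=c+1$. The elementary transform $E^-=\ker(E\to E|_{t_1}/l^{(1)}_1)$ is general with $\chi(E^-)=c$, and connections on $E$ and $E^-$ correspond bijectively. The $\delta_r(c)$ pairs $(\nabla,[s])$ on $E^-$ with a general divisor $q$ of apparent singularities give pairs on $E$ with divisor $q+t_1$. For these pairs, $s(t_1)$ generates $l^{(1)}_1$ under the residue. A nearby pair in the same fiber has $s(t_1)$ in an invariant hyperplane. As the eigenvalues are distinct, this hyperplane is $l^{(1)}_1$, so the pair comes from $E^-$. Thus our pairs are isolated in their fiber, and Theorem \ref{MT} gives the first inequality.

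For the second, let $c=1$ and identify $X_E$ with $X_{E'}$ as above. Then $U_E=U_{E'}\cap\{e_1\neq0\}$, where $e_1$ is the extension class of Lemma \ref{cone} evaluated at $\sigma'_1$. Take $\bnu$ general subject to $\kappa_1=0$. A local connection preserving $F_\bullet$ induces one on $E/\mathcal O_Cs$. By the description of $\II(\nabla)$ as an obstruction class in section 3.1, its restriction to the locus $\sigma_1=s$ is the corresponding form for $E'$. The exponents for $E'$ have the same differences as $\nu^{(i)}_2,\dots,\nu^{(i)}_r$, so they are general. The coefficients of the $d\log e_k$ are determined by descent along $T$. Hence $\omega|_{U_E}$ is the restriction of the form $\omega'$ on $U_{E'}$.

By Proposition \ref{euler}, $\omega'$ has $\delta_{r-1}(g+(r-1)\ell)$ simple zeros. They lie in $U_{E'}$, because its constants $\kappa'_k$ are nonzero. They lie in $U_E$, because $e_1$ is a general linear form. Simple zeros persist when $\bnu$ is perturbed to admissible exponents. Now apply Proposition \ref{euler} to $E$.
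\end{proof}

\subsection{Lagrangian fibrations}

Let $c=1$. A tangent vector to $M$ is given by a \v Cech cocycle $\{(B_{ij}),(\Phi_i)\}$ of the complex $\mathcal E^0\to\mathcal E^1$. The symplectic pairing of two such vectors is the class of
\[
\big(\{\tr B_{ij}B'_{jk}\},\ -\{\tr B_{ij}\Phi'_j-\tr\Phi_iB'_{ij}\}\big)
\]
in $\mathbf H^2(\mathcal O_C\to\Omega^1_C)=\mathbb C$; see \cite{In}. The isotropy argument below extends the rank two argument of \cite{Ma1}. For holomorphic connections, compare \cite{DDX}.

\begin{proposition}\label{lag}
If $\bnu$ is admissible, the general fibers of $\App$ and $\Bun$ are Lagrangian, and they meet transversally in $\delta_r(1)$ points.
\end{proposition}
\begin{proof}
By Theorem \ref{MT} and Proposition \ref{mono}, $\App\times\Bun$ is generically \'etale. So the general fibers have dimension $N$ and meet as stated. Along a fiber of $\Bun$ we may take $B_{ij}=0$, so the pairing vanishes.

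Along $\App^{-1}([\gamma])$, normalize $s$ locally so that $W=\gamma$, and put $\sigma_k=W_k$. Then the graded pieces of $F_\bullet$ are identified with the $Q_k$, and $\II(\nabla)=\sum\gamma_k$ is constant. So tangent vectors have representatives with $B_{ij}\in\fn$ and $\Phi_i\in\fb\otimes\K$. The pairing vanishes because $\tr(\fn\,\fb)=0$.
\end{proof}

\begin{thebibliography}{KLSS}
\bibitem[AC]{AC} N. A'Campo, La fonction z\^eta d'une monodromie, Comment. Math. Helv. 50 (1975).
\bibitem[Al]{Al} P. Aluffi, Differential forms with logarithmic poles and Chern--Schwartz--MacPherson classes of singular varieties, C. R. Acad. Sci. Paris 329 (1999).
\bibitem[BFGM]{BFGM} A. Braverman, M. Finkelberg, D. Gaitsgory, I. Mirkovi\'c, Intersection cohomology of Drinfeld's compactifications, Selecta Math. 8 (2002).
\bibitem[Ca]{Ca} J. Campbell, Nearby cycles of Whittaker sheaves on Drinfeld's compactification, arXiv:1702.04375.
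\bibitem[CX]{CX} D. Choi, S. Xu, Geometric separation of variables for Hodge moduli, arXiv:2612.40665.
\bibitem[DDX]{DDX} P. Dimakis, D. Dinh, S. Xu, Lagrangian correspondences for moduli spaces of Higgs bundles and holomorphic connections, arXiv:2604.14127.
\bibitem[DM]{DM} B. Dubrovin, M. Mazzocco, Canonical structure and symmetries of the Schlesinger equations, Comm. Math. Phys. 271 (2007).
\bibitem[FL]{FL} T. Fassarella, F. Loray, Flat parabolic vector bundles on elliptic curves, J. Reine Angew. Math. 761 (2020).
\bibitem[FLM]{FLM} T. Fassarella, F. Loray, A. Muniz, On the moduli of logarithmic connections on elliptic curves, Math. Z. 301 (2022).
\bibitem[FR]{FR} L. Feh\'er, R. Rim\'anyi, Chern--Schwartz--MacPherson classes of degeneracy loci, Geom. Topol. 22 (2018).
\bibitem[FGV]{FGV} E. Frenkel, D. Gaitsgory, K. Vilonen, Whittaker patterns in the geometry of moduli spaces of bundles on curves, Ann. of Math. 153 (2001).
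\bibitem[GP]{GP} T. Graber, R. Pandharipande, Localization of virtual classes, Invent. Math. 135 (1999).
\bibitem[GLM]{GLM} S. Gusein-Zade, I. Luengo, A. Melle-Hern\'andez, Zeta functions for germs of meromorphic functions, and Newton diagrams, Funct. Anal. Appl. 32 (1998).
\bibitem[Hu]{Hu} J. Huh, The maximum likelihood degree of a very affine variety, Compos. Math. 149 (2013).
\bibitem[In]{In} M. Inaba, Moduli of parabolic connections on a curve and the Riemann--Hilbert correspondence, J. Algebraic Geom. 22 (2013).
\bibitem[Ko]{Ko} J. Koll\'ar, Lectures on resolution of singularities, Ann. of Math. Studies 166, 2007.
\bibitem[KLSS]{KLSS} A. Komyo, F. Loray, M.-H. Saito, Sz. Szab\'o, Canonical coordinates for moduli spaces of rank two irregular connections on curves, arXiv:2309.05012.
\bibitem[LS]{LS} F. Loray, M.-H. Saito, Lagrangian fibrations in duality on moduli spaces of rank 2 logarithmic connections over the projective line, Int. Math. Res. Not. (2015).
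\bibitem[Mac]{Mac} R. MacPherson, Chern classes for singular algebraic varieties, Ann. of Math. 100 (1974).
\bibitem[MO]{MO} A. Marian, D. Oprea, Virtual intersections on the Quot scheme and Vafa--Intriligator formulas, Duke Math. J. 136 (2007).
\bibitem[Ma1]{Ma1} T. Matsumoto, Birational description of moduli spaces of rank two logarithmic connections, arXiv:2105.06892.
\bibitem[Ma2]{Ma2} T. Matsumoto, Moduli space of rank three logarithmic connections on the projective line with three poles, Ann. Fac. Sci. Toulouse Math. 34 (2025), 657--730.
\bibitem[MR]{MR} S. Monavari, A. Ricolfi, Hyperquot schemes on curves: virtual class and motivic invariants, arXiv:2404.17942.
\bibitem[NS]{NS} N. Nekrasov, S. Shatashvili, Bethe/gauge correspondence on curved spaces, J. High Energy Phys. (2015).
\bibitem[Oh]{Oh} T. Ohmoto, Singularities of maps and characteristic classes, Adv. Stud. Pure Math. 68 (2016).
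\bibitem[OSX]{OSX} R. Ontani, S. Sinha, W. Xu, Intersection theory of hyperquot schemes on curves, arXiv:2512.00578.
\bibitem[SS]{SS} M.-H. Saito, Sz. Szab\'o, unpublished work on apparent singularities; see section 3.1 of T. Matsumoto, arXiv:2610.29698.
\end{thebibliography}

\end{document}
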